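\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fn}{\mathfrak{n}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Spec}{Spec}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title{The quantum Euler class of a flag variety and the quantum
cohomology of the isotropic Grassmannians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
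Abrams proved that the quantum Euler class of a Grassmannian is, up to
sign, the Hessian of its Landau-Ginzburg potential. We extend this to
the equivariant quantum cohomology of every flag variety, in every Lie
type. The quantum Euler class is an explicit determinant built from the
Langlands dual Lie algebra, and it equals the Hessian of Rietsch's
potential exactly. We then ask when this class is a unit, that is, when
small quantum cohomology is semisimple. We answer the question for the
symplectic and orthogonal Grassmannians of isotropic $k$-planes, for
every $k$ and all sufficiently large ambient dimensions. The answer
depends on the residues of $k$ modulo the odd divisors of the Fano index.
\end{abstract}

\section{Introduction}

In \cite{Abr}, Abrams describes the Euler class of a manifold in terms
of the Frobenius algebra structure of its cohomology. The same
description, applied to small quantum cohomology, defines the
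{\bf quantum Euler class} $e_q$. He shows that, once the quantum
parameters are specialized, $e_q$ is a unit exactly when the ring is
semisimple \cite[Theorem 3.4]{Abr}. He also shows that for the complex
Grassmannians $e_q$ is, up to sign, the Hessian determinant of the
Landau-Ginzburg potential \cite[Theorem 6.1]{Abr}. The class has since
been used in Vafa-Intriligator formulas \cite{CMP} and in counting maps
from a fixed curve \cite{BP}.

For minuscule and cominuscule varieties, Chaput, Manivel and Perrin
\cite{CMP} identify $e_q$ with a product of roots, and Gorbounov and
Petrov \cite{GP} study polynomial potentials. Givental \cite{Giv}
constructs a potential for the complete flag manifolds of type $A$ and
relates its stationary phase integrals to the Toda lattice. For an
arbitrary flag variety, a potential is given by Rietsch \cite{Rie}, on
the basis of Peterson's presentation of quantum cohomology. Chow proves
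Peterson's presentation \cite{Ch1} and the mirror isomorphism of rings
and $D$-modules \cite{Ch2}. A ring isomorphism determines $e_q$ only up
to a unit. Our first aim is to compute it exactly.

Our second aim concerns invertibility. The big quantum cohomology of
every flag variety is now known to be generically semisimple
\cite{LLYZ}, but the small ring behaves less uniformly. It is semisimple
in the (co)minuscule cases \cite{CMP}, and is not semisimple for the
symplectic Grassmannians $IG(2,2n)$ with $n\geq 3$ \cite{CP}. Necessary
conditions drawn from the grading appear in \cite{CP} and \cite{GLLX},
and some exceptional cases are decided by computer in \cite{HM}. Galkin,
Mellit and Smirnov \cite{GMS} raise the problem of finding the pattern
for $IG(k,2n)$.

The article is organized as follows. Section \ref{secalg} collects the
facts on Frobenius extensions which we need. Section \ref{secLG}
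describes Rietsch's potential $W$ and volume form $\omega$ for a flag
variety $X=G^\vee/P^\vee$. It also introduces a linear function $x$ on
the Lie algebra $\fg$ of the dual group $G$, with values in the
equivariant quantum cohomology ring $QH^*_T(X)$. Let $\Psi$ be the set of
roots of the unipotent radical of $P$, and let $e_\alpha,f_\alpha$ be
Chevalley root vectors. In \S\ref{seceuler} we prove:

\medskip
\noindent
{\bf Theorem \ref{thmain}} \ {\it For every flag variety $X$,
\[
e_q(X)=\det\bigl(x([f_\alpha,e_\beta])\bigr)_{\alpha,\beta\in\Psi}
\]
in $QH_T^*(X)$. When the quantum parameters are inverted, this element
equals the Hessian determinant of $W$ relative to $\omega$.}
\medskip

\noindent
The determinant makes sense at $q=0$, where it is the classical Euler
class. Neither identity assumes semisimplicity.

Section \ref{seciso} turns to the isotropic Grassmannians. Those of
maximal isotropic subspaces are (co)minuscule. The others of Picard
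number one are listed below, with their Fano indices $r$. Call an odd
positive divisor $d$ of $r$ an {\bf obstruction} for $X$ if the remainder
$a$ of $k$ modulo $d$ satisfies the condition in the last column.
\[
\begin{array}{l|l|l|l}
X & \mbox{range} & r & \mbox{condition}\\ \hline
IG(k,2n) & 1\le k\le n-1 & 2n+1-k & a \mbox{ even},\ 2\le a\le d-3\\
OG(k,2n+1) & 1\le k\le n-1 & 2n-k & a \mbox{ odd},\ 3\le a\le d-2\\
OG(k,2n) & 1\le k\le n-2 & 2n-1-k & a \mbox{ even},\ 2\le a
\end{array}
\]

\medskip
\noindent
{\bf Theorem \ref{thiso}} \ {\it Let $X$ be a variety in the table, and
specialize $q$ to a nonzero complex number. If $X$ has an obstruction,
then $QH^*(X)$ is not semisimple. For each $k$ there is an $n_0(k)$ such
that, for $n\ge n_0(k)$, the class $e_q(X)$ is a unit, and $QH^*(X)$ is
semisimple, if and only if $X$ has no obstruction.}
\medskip

\noindent
For example, when $n$ is large, $QH^*(IG(5,2n))$ is always semisimple,
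$QH^*(IG(7,2n))$ is semisimple exactly when $n\not\equiv 3 \pmod 5$, and
$QH^*(OG(5,2n))$ is semisimple exactly when $3\nmid n$. The first
assertion of the theorem comes from symmetries of the grading, in the
spirit of \cite{CP,GLLX}. The main point is the converse, whose proof
uses Zhang's theorem on points of small height \cite{Zha}. We do not
compute $n_0(k)$, and we leave open whether the criterion holds for
all $n$.

\section{Characteristic Elements of Complete Intersections}
\label{secalg}

Let $R$ be a polynomial ring over $\C$, and let $A$ be a commutative
$R$-algebra which is free of finite rank. A {\bf Frobenius form} is an
$R$-linear map $f\colon A\to R$ for which the pairing $f(ab)$ is perfect.
Its {\bf characteristic element} is $E_f=\sum_i a_ia_i^{\#}$, where
$\{a_i\}$ and $\{a_i^{\#}\}$ are dual bases. Equivalently,
\begin{equation}\label{eqtrace}
f(E_f\,a)=\Tr_{A/R}(a)\qquad\mbox{for all } a\in A .
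\end{equation}
Any other Frobenius form is $a\mapsto f(va)$ for a unit $v$, and its
characteristic element is $v^{-1}E_f$. The quantum Euler class is the
characteristic element of the form $\int_X$ on (equivariant) quantum
cohomology. At $q=0$ it is the (equivariant) Euler class.

The next result is the argument of \cite[\S 6]{Abr} in a form suited to
our purposes.

\begin{prop}\label{prjac}
Suppose that $A=R[y_1,\dots,y_\nu]/(F_1,\dots,F_\nu)$ is free of finite
rank over $R$, is reduced, and has a nonnegative grading with $A_0=\C$.
Then the characteristic element of any Frobenius form on $A$ is a
constant multiple of $\det(\partial F_i/\partial y_j)$.
\end{prop}

\begin{proof}
By the theorem of Scheja and Storch \cite{SS}, there is a Frobenius form
$f$ with $\Tr(a)=f(a\det(\partial F_i/\partial y_j))$. So it suffices to
show that every unit $v$ of $A$ is constant. The minimal primes of $A$
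are homogeneous, and the units of a nonnegatively graded domain have
degree $0$. The components of $v$ of positive degree therefore lie in
every minimal prime, and vanish.
\end{proof}

We shall also need to recover an algebra from its localization. Let
$q_i$ denote some of the variables of $R$, and write $A[q^{-1}]$ for the
result of inverting all of them.

\begin{prop}\label{prclosure}
Suppose that the fiber of $A$ is reduced over some point of $\Spec R$ at
which all the $q_i$ vanish. Then $A$ is reduced, and it is the integral
closure of $R$ in $A[q^{-1}]$.
\end{prop}

\begin{proof}
The discriminant $\delta\in R$ of the trace form is nonzero at this
point. Hence $A$ is reduced, and no $q_i$ divides $\delta$. If
$y\in A[q^{-1}]$ is integral over $R$, then $\Tr(ya)\in R$ for all
$a\in A$, so $\delta y\in A$. The denominators of the coordinates of $y$
thus divide both $\delta$ and a monomial in the $q_i$. It follows that
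$y\in A$.
\end{proof}

\section{Flag Varieties and their Landau-Ginzburg Potentials}
\label{secLG}

The results of this section are due to Peterson, Rietsch and Chow. We
quote the mirror theorem and derive from it the particular formulas used
later.

Let $G$ be a simple complex group of adjoint type, with opposite Borel
subgroups $B=TU$ and $B_-=TU_-$ and simple roots $\alpha_i$, $i\in I$.
Lie algebras are denoted by gothic letters, and $2\rho$ is the sum of the
positive roots. Fix a Chevalley basis $e_\alpha,f_\alpha$ $(\alpha>0)$.
Thus $[e_\alpha,f_\alpha]=\alpha^\vee$, and there is an involution
$\theta$ of $\fg$ with $\theta(e_\alpha)=-f_\alpha$. Put
$\bar s_i=\exp(\frac{\pi}{2}(f_i-e_i))$, and lift elements of the Weyl
group by means of reduced words. Let $\psi\colon\fu\to\C$ be the
character with $\psi(e_i)=1$ for all $i$. We use the same letter for the
corresponding homomorphism $U\to\C$.

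Let $P=LU_P\supset B$ be the parabolic subgroup attached to $J\subset I$,
and let $P_-=LU_P^-$ be its opposite. Let $\Psi$ be the set of roots of
$\fu_P$, and put $\nu=|\Psi|$. Our flag variety is $X=G^\vee/P^\vee$,
where $G^\vee$ is the Langlands dual group. It has dimension $\nu$. The
functions $q_i=\alpha_i(t)$, $i\notin J$, are coordinates on the center
$Z$ of $L$. The small quantum cohomology ring $QH_T^*(X)$, equivariant
for the maximal torus of $G^\vee$, is free of finite rank over
\[
R=\C[\ft^*][q_i : i\notin J].
\]
A cocharacter $\lambda$ of $Z$ is a character of $P^\vee$, and defines
the line bundle $L_\lambda=G^\vee\times_{P^\vee}\C_{-\lambda}$ on $X$.

Put $w=w_Jw_0$, where $w_J$ and $w_0$ are the longest elements of the
Weyl groups of $L$ and $G$. Then
\[
\fn:=\Ad_{\bar w}\fu=\fu_L\oplus\fu_P^-,\qquad \fu_L=\fu\cap\fl .
\]
Recall that $\Ad_{\bar w}e_i=e_j$ whenever $w\alpha_i=\alpha_j$. For
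$t\in Z$, the character $\psi\circ\Ad_{t\bar w}^{-1}$ of $\fn$ therefore
agrees with $\psi$ on $\fu_L$. Denote its restriction to $\fu_P^-$ by
$\psi_q$. We have $\psi_q(f_\beta)=\pm q_i$ if $\beta=w_J\alpha_i$ with
$i\notin J$, and $\psi_q(f_\beta)=0$ for all other $\beta\in\Psi$.

Rietsch's mirror, in the normalization of \cite{LT}, is the family
$\M\to Z$ with fibers $\M_t=B_-\cap Ut\bar wU$. Let
$\gamma\colon B_-\to T$ be the projection. For $h\in\ft^*$, the
{\bf Landau-Ginzburg potential} is
\[
W(b)=\psi(u_1)+\psi(u_2)-h(\log\gamma(b)),\qquad b=u_1t\bar wu_2 .
\]
It does not depend on the factorization, and its differential is single
valued. We normalize the factorization by requiring $u_1\in U_P$. Then
$b\mapsto(u_1,t)$ is an open embedding of $\M$ in $U_P\times Z$. Let
$\Jac(W)$ be the quotient of $\C[\M\times\ft^*]$ by the derivatives of
$W$ along the fibers $\M_t$.

\begin{thm}[{\cite[Theorem 1.2]{Ch2}}]\label{thchow}
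There is an isomorphism of $R[q^{-1}]$-algebras
$\Jac(W)\cong QH_T^*(X)[q^{-1}]$. For each cocharacter $\lambda$ of $Z$
it sends $\partial_\lambda W$ to $c_1^T(L_\lambda)$, where
$\partial_\lambda$ is any lift to $\M$ of the invariant vector field
$\lambda$ on $Z$.
\end{thm}

This is the semiclassical limit of Chow's isomorphism of $D$-modules,
with the mirror transposed into $B_-$. Since the fiber of $QH_T^*(X)$
over $q=0$ and a regular $h$ is the ring of functions on the fixed
points, Proposition \ref{prclosure} applies to $QH_T^*(X)$. In
particular, $\Jac(W)$ is reduced.

Define $\xi_h\in\fg^*$ to be $\psi$ on $\fu$, $h$ on $\ft$, and $0$ on
$\fu_-$. For $u\in U_P$ put
\[
x=\xi_h\circ\Ad_u\in\fg^* .
\]
Notice that $x$ restricts to $\psi$ on $\fu$. The values of $x$ are
polynomial functions of $(u,h)$, so we may define
\begin{equation}\label{eqA}
A=R[U_P]\big/\bigl(x(f_\beta)-\psi_q(f_\beta):\beta\in\Psi\bigr).
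\end{equation}

An invariant form identifies $\xi_h$ with a regular element of $\fg$
lying in $\fb_-$, and $\xi_0$ with a principal nilpotent $f$. We use two
results of Kostant \cite{Kos63,Kos78}. First, the centralizer of a
regular element in the adjoint group is connected of dimension
$\mathrm{rank}\,G$; hence the stabilizer of $\xi_h$ lies in $B_-$.
Second, the invariant polynomials make $f+\fb$ a trivial principal
$U$-bundle over $\Spec\C[\fg]^G$.

\begin{prop}\label{prfree}
The algebra $A$ is free of finite rank over $R$. Its fiber over $q=0$ and
a regular $h$ is reduced.
\end{prop}

\begin{proof}
At $q=0$ the relations say that $\Ad_u^{-1}\xi_h\in\fp_-$. They define
the zero scheme of the vector field $\xi_h$ on the open cell $U_P$ of
$G/P_-$. If $h$ is regular, then $\xi_h$ is regular semisimple and this
scheme is reduced. If $h=0$, its only point is $u=1$, because a principal
nilpotent lies in a unique Borel subalgebra.

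Give $h$ degree $1$, and give the exponential coordinate of $u$ along
$e_\alpha$ the degree $\mathrm{ht}(\alpha)$. Then $x(f_\beta)$ has degree
$\mathrm{ht}(\beta)+1$, so the relations are homogeneous for suitable
positive degrees of the $q_i$. By the graded Nakayama lemma, $A$ is
finite over $R$. As it is defined by $\nu$ equations in $\nu$ variables,
it is Cohen-Macaulay of the same dimension as $R$, and hence free.
\end{proof}

\begin{prop}\label{prpeterson}
A point $b\in\M_t$ is critical for $W$ if and only if $\xi_h\circ\Ad_b$
restricts to $\psi$ on $\fu$. Setting $u=u_1$ identifies $\Jac(W)$ with
$A[q^{-1}]$, and Theorem \ref{thchow} restricts to an isomorphism
\[
A\cong QH_T^*(X),\qquad -x(\lambda)\mapsto c_1^T(L_\lambda).
\]
\end{prop}

\begin{proof}
Put $\fu'=\Ad_b\fu$. After right translation to the identity, a tangent
vector to $\M$ at $b$ lying over $\lambda\in\mathrm{Lie}\,Z$ has the form
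\[
C=Y+\Ad_{u_1}\lambda+Y'\in\fb_-,\qquad Y\in\fu,\ Y'\in\fu'.
\]
On such a vector,
\begin{equation}\label{eqdW}
\begin{aligned}
dW(C)&=\psi(Y)+\psi(\Ad_b^{-1}Y')-\xi_h(C)\\
&=\psi(\Ad_b^{-1}Y')-\xi_h(Y')-x(\lambda).
\end{aligned}
\end{equation}
Since $\fg=\fu\oplus\fb_-$, every $Y'\in\fu'$ occurs with $\lambda=0$.
This proves the first assertion. The condition obtained is equivalent to
$x\circ\Ad_{t\bar w}=\psi$ on $\fu$, and so to the relations
\eqref{eqA}.

Conversely, let $(u,t,h)$ satisfy these relations. Then
$\xi_h\circ\Ad_{ut\bar w}$ and $\xi_h$ are conjugate, and both restrict
to $\psi$ on $\fu$. By Kostant's results there is a $u_2\in U$ such that
$ut\bar wu_2$ fixes $\xi_h$, and this element lies in $B_-$. So $(u,t)$
belongs to the open set $\M$.

Thus $\Jac(W)$ and $A[q^{-1}]$ have the same points. Both are reduced, so
they coincide. Propositions \ref{prclosure} and \ref{prfree} show that
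the resulting isomorphism $A[q^{-1}]\cong QH_T^*(X)[q^{-1}]$ carries $A$
onto $QH_T^*(X)$. Finally, \eqref{eqdW} gives
$\partial_\lambda W=-x(\lambda)$ at every critical point.
\end{proof}

From now on we regard $x$ as a linear map $\fg\to QH_T^*(X)$.

It remains to describe the volume form. The element
$b_i(a)=\exp(ae_i)\,\bar s_i\exp(a^{-1}e_i)$ lies in $B_-$, and
$\gamma(b_i(a))=\alpha_i^\vee(a)$. Given a reduced word
$w=s_{i_1}\cdots s_{i_\nu}$, put
\[
b=t\,b_{i_1}(a_1)\cdots b_{i_\nu}(a_\nu),\qquad
\omega=\frac{da_1}{a_1}\wedge\dots\wedge\frac{da_\nu}{a_\nu}.
\]
Let $du_1$ be the invariant volume form on $U_P$ which takes the value
$1$ on the basis $\{e_\alpha\}$.

\begin{prop}\label{prvolume}
The $a_j$ are coordinates on a dense open torus in $\M_t$, and
\[
\omega^{2}=(t\gamma(b))^{-2\rho}\,(du_1)^{2}.
\]
Hence $\omega$ extends to a nowhere vanishing form on $\M_t$, which up to
sign is independent of the word.
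\end{prop}

\begin{proof}
Moving the factors $\exp(a_j^{-1}e_{i_j})$ to the right gives
\[
t^{-1}b\in\exp(c_1e_{i_1})\bar s_{i_1}\cdots
\exp(c_\nu e_{i_\nu})\bar s_{i_\nu}U,
\]
where $c_j-a_j$ depends only on $a_1,\dots,a_{j-1}$. Therefore
$t^{-1}u_1t=\prod_j\exp(\pm c_je_{\beta_j})$, where the $\beta_j$
enumerate $\Psi$. So the $a_j$ are coordinates. The roots of $L$ are
trivial on $t$, whence $du_1=\pm t^{2\rho}\,da_1\cdots da_\nu$. Now use
$\gamma(b)^{2\rho}=t^{2\rho}\prod_ja_j^2$.
\end{proof}

If $y_1,\dots,y_\nu$ are local coordinates on $\M_t$ and
$\omega=g\,dy_1\cdots dy_\nu$, put
\[
\Hess_\omega(W)=g^{-2}\det\left(\frac{\partial^2W}
{\partial y_i\,\partial y_j}\right).
\]
Modulo the first derivatives of $W$ this is independent of the
coordinates, so it defines an element of $\Jac(W)$.

\section{The Quantum Euler Class of a Flag Variety}
\label{seceuler}

Define
\[
D=\det\bigl(x([f_\alpha,e_\beta])\bigr)_{\alpha,\beta\in\Psi}
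\in QH_T^*(X).
\]
This is the determinant of the pairing of $\fu_P^-$ with $\fu_P$ given by
the Kirillov-Kostant form of $x$. The goal of this section is the
following result.

\begin{thm}\label{thmain}
For every flag variety $X$ we have $e_q(X)=D$ in $QH_T^*(X)$, and
$e_q(X)=\Hess_\omega(W)$ in $QH_T^*(X)[q^{-1}]$.
\end{thm}

We compare each side of the second identity with $D$.

\begin{prop}\label{preuler}
$e_q(X)=D$.
\end{prop}

\begin{proof}
The derivative of $x(f_\beta)$ along the left invariant vector field
$e_\alpha$ on $U_P$ is $x([e_\alpha,f_\beta])$. These vector fields
differ from the exponential coordinate frame by a unipotent matrix. So
$D$ is, up to sign, the Jacobian of the presentation \eqref{eqA}.
Proposition \ref{prjac} gives $e_q(X)=\kappa D$ for some $\kappa\in\C$.

Setting $u=1$ and $q=0$ defines a $\C[\ft^*]$-algebra homomorphism
$\epsilon\colon A\to\C[\ft^*]$. It factors through $H_T^*(X)$, so by the
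localization theorem it is restriction to a fixed point. By Proposition
\ref{prpeterson} it sends each $c_1^T(L_\lambda)$ to $-\lambda$. These
classes separate the fixed points, so the point in question is the base
point of $G^\vee/P^\vee$. Consequently
$\epsilon(e_q(X))=\prod_{\alpha\in\Psi}(-\alpha^\vee)$.

On the other hand, $\xi_h([f_\alpha,e_\beta])$ vanishes unless
$\beta-\alpha$ is zero or a simple root. So this matrix is triangular
when the roots are ordered by height, and its diagonal entries are
$-h(\alpha^\vee)$. Thus $\epsilon(D)=\epsilon(e_q(X))\ne0$, and
$\kappa=1$.
\end{proof}

Next we compute the whole Hessian form of $W$. The expression which
appears is familiar from the Maslov-Kashiwara index of three Lagrangian
subspaces \cite{LV}.

\begin{prop}\label{prform}
Let $b=u_1t\bar wu_2$ be a critical point, and let $\pi$ be the
projection of $\fg$ onto $\fu'=\Ad_b\fu$ along $\fb_-$. Parametrize
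$\M_t$ near $b$ by $Y\in\fu_P$, replacing $u_1$ with $\exp(Y)u_1$. Then
the Hessian form of $W$ at $b$ is
\[
(Y_1,Y_2)\mapsto\xi_h([Y_1,\pi Y_2]).
\]
\end{prop}

\begin{proof}
The point with coordinate $Y$ is $\exp(Y)\exp(Y')\,b=\exp(C)\,b$, where
$Y'\in\fu'$ and $C\in\fb_-$ depend analytically on $Y$. To first order,
$Y'=-\pi Y$. By Proposition \ref{prpeterson}, $\xi_h$ restricts to
$\psi\circ\Ad_b^{-1}$ on $\fu'$. So the Campbell-Hausdorff formula gives
\[
W(\exp(C)b)-W(b)=\xi_h(Y+Y'-C)=\tfrac12\,\xi_h([Y,\pi Y])+O(|Y|^3).
\]
The function $\xi_h$ restricts to a character of each of $\fu$, $\fu'$
and $\fb_-$. Expanding $\xi_h([Y_1-\pi Y_1,\,Y_2-\pi Y_2])=0$ therefore
shows that the bilinear form in the statement is symmetric.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmain}]
By Proposition \ref{preuler}, and because $\Jac(W)$ is reduced, it is
enough to show that $\Hess_\omega(W)=D$ at each critical point $b$.

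Give $\fu$ the basis $\{e_\alpha\}_{\alpha>0}$. Give $\fn$ the basis
obtained from it by replacing $e_\alpha$ with $-f_\alpha$ for
$\alpha\in\Psi$. Consider
\[
\pi_0=\Ad_{u_1}^{-1}\circ\,\pi\circ\Ad_{u_1}\colon\fu\to\fn .
\]
In the basis $\{\Ad_{u_1}e_\alpha\}$ of $\fu_P$, on which $du_1$ takes
the value $1$, the Hessian form has matrix $x([e_\alpha,\pi_0e_\beta])$.
Now $\pi_0$ is the identity on $\fu_L$, and $x$ vanishes on
$[\fu_P,\fu_L]$. So the determinant of this matrix is
\[
\det\bigl(x([e_\alpha,-f_\beta])\bigr)\cdot\det\pi_0=D\cdot\det\pi_0 .
\]

Let $\mathrm{pr}$ be the projection onto $\fu$ along $\fb_-$. Since $b$
normalizes $\fb_-$, we have
$\pi=\Ad_b\circ\,\mathrm{pr}\circ\Ad_b^{-1}$, and hence
\[
\pi_0=\Ad_t\circ\Ad_{\bar w}\circ\Ad_{u_2}\circ\,
(\mathrm{pr}\circ\Ad_b^{-1})\circ\Ad_{u_1}.
\]
The maps $\Ad_{u_1}$ and $\Ad_{u_2}$ are unipotent. The map
$\mathrm{pr}\circ\Ad_b^{-1}$ is the action of $b^{-1}$ on $\fg/\fb_-$,
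with determinant $\gamma(b)^{-2\rho}$. The determinant of $\Ad_t$ on
$\fn$ is $t^{-2\rho}$.

We claim that $\Ad_{\bar w}\colon\fu\to\fn$ has determinant $1$. The map
$1+\theta$ sends both of our bases to the basis $\{e_\alpha-f_\alpha\}$
of $\fg^\theta$. Each $\bar s_i$ is the exponential of an element of
$\fg^\theta$. So $\Ad_{\bar s_i}$ commutes with $\theta$ and acts with
determinant $1$ on the reductive Lie algebra $\fg^\theta$. This proves
the claim.

Thus $\det\pi_0=(t\gamma(b))^{-2\rho}$. By Proposition \ref{prvolume}
this is the ratio $\omega^2/(du_1)^2$, and so $\Hess_\omega(W)=D$.
\end{proof}

Fix values of $h$ and $q$, with all $q_i\neq0$, at which $e_q$ is a unit.
Together with \eqref{eqtrace}, the theorem gives the Vafa-Intriligator
formula
\[
\int_X a\ast e_q^{\,g}=\sum_{dW(b)=0}a(b)\,\Hess_\omega(W)(b)^{g-1}
\]
for every class $a$ and every $g\geq 0$.

Consider the Grassmannian of $k$-planes in $\C^n$, with $h=0$. Here every
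$[f_\alpha,e_\beta]$ lies in $\fl$. So $D$ is the $L$-invariant
polynomial $\prod_{i,j}(\mu_j-\lambda_i)$, where the $\lambda_i$ and
$\mu_j$ are the Chern roots of the tautological and quotient bundles. At
a point of the spectrum these are together the roots of $z^n\pm q$. The
Hessian of the polynomial potential of \cite{Abr} is
$H_q=n^k\prod_i\lambda_i^{n-1}/\prod_{i<j}(\lambda_i-\lambda_j)^2$, and
$n\lambda_i^{n-1}$ is the product of the differences between $\lambda_i$
and the other roots. We obtain
\[
e_q=(-1)^{k(n-k)+\binom k2}H_q,
\]
which is Abrams' theorem. (The arXiv version of \cite{Abr} gives the sign
as $(-1)^{\binom n2}$; the case of $\mathbb{P}^2$ shows that it should
read as above.)

In general $D$ is not just a product of roots. For the variety of
complete flags in $\C^3$, put $y_i=-x(\alpha_i^\vee)$. Since
$x(f_i)=-q_i$, we find
\[
e_q=\det\begin{pmatrix}y_1&0&1\\0&y_2&-1\\-q_2&q_1&y_1+y_2\end{pmatrix}
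=y_1y_2(y_1+y_2)+q_1y_1+q_2y_2 .
\]

\section{The Quantum Cohomology of the Isotropic Grassmannians}
\label{seciso}

In this section $h=0$, and $X$ is one of the varieties in the table of
the introduction. Put $N=r+k$. In the three rows of the table, $N$ is
$2n+1$, $2n$ and $2n-1$, respectively. We will prove:

\begin{thm}\label{thiso}
Specialize $q$ to a nonzero complex number. If $X$ has an obstruction,
then $QH^*(X)$ is not semisimple. For each $k$ there is an $n_0(k)$ such
that, for $n\ge n_0(k)$, the class $e_q(X)$ is a unit, and $QH^*(X)$ is
semisimple, if and only if $X$ has no obstruction.
\end{thm}

By \cite[Theorem 3.4]{Abr}, the question is whether the spectrum of this
algebra is reduced. Because of the grading, the value of $q$ is
immaterial.

All three families lead to one equation. For $k\ge0$ and $N>2k$, let
$\Sigma(k,N)$ be the scheme of pairs of polynomials $(p,s)$ such that
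\begin{equation}\label{eqmain}
p(z)p(-z)s(z)+p(z)+(-1)^Np(-z)=z^N .
\end{equation}
Here $p$ is monic of degree $k$, while $s$ has leading term
$(-1)^kz^{N-2k}$ and satisfies $s(-z)=(-1)^Ns(z)$.

This is a system of $\lfloor N/2\rfloor$ equations in as many unknowns.
It becomes weighted homogeneous if we multiply the terms linear in $p$ by
a new variable $q$, and at $q=0$ it has only the trivial solution. Hence
$\Sigma(k,N)$ is finite and nonempty. Its points are defined over
$\overline{\Q}$.

The following presentation may be compared with those of Buch, Kresch and
Tamvakis \cite{BKT}.

\begin{prop}\label{prpres}
For $IG(k,2n)$ and $OG(k,2n+1)$, the spectrum of the specialized ring
$QH^*(X)$ is $\Sigma(k,N)$. For $OG(k,2n)$ it is the scheme of triples
$(p,s,\varpi)$ with
\begin{equation}\label{eqD}
p(z)p(-z)s(z)+z\bigl(p(z)-p(-z)\bigr)=z^{2n},\quad
s(0)=\varpi^2,\quad p(0)\varpi=0,
\end{equation}
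where $p$ is monic of degree $k$, $s$ is even with leading term
$(-1)^kz^{2n-2k}$, and $\varpi$ is a scalar.
\end{prop}

\begin{proof}
In the three cases $\fg$ is $\mathfrak{so}_{2n+1}$, $\mathfrak{sp}_{2n}$
and $\mathfrak{so}_{2n}$. Identify $\fg^*$ with $\fg$, and let
$\beta=w_J\alpha_k=\varepsilon_1+\varepsilon_{k+1}$. After rescaling $q$,
the relations \eqref{eqA} say that $x=\Ad_u^{-1}f$ belongs to the affine
space
\[
S_q=f+(\fb\cap\fl)+qe_\beta .
\]
The group $U_L=U\cap L$ fixes $e_\beta$ and $f_k$, and so acts on $S_q$.
By Kostant's theorem for $G$, the subscheme of $S_q$ on which the
invariants of $\fg$ of positive degree vanish is
$\Spec QH^*(X)\times U_L$. By the same theorem for $L$, we have
$S_q/U_L=\Spec\C[\fl]^L$. It remains to express the invariants of $\fg$
on $S_q$ through those of $\fl$.

In the standard representation, of dimension $m$ say, $x\in S_q$ has
diagonal blocks of sizes $k$, $m-2k$, $k$. Write their characteristic
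polynomials as $p(z)$, $(-1)^ks(z)$ and $(-1)^kp(-z)$. Outside these
blocks there are just four nonzero entries. Those at $(k+1,k)$ and
$(m-k+1,m-k)$ are constants, and those at $(1,m-k)$ and $(k+1,m)$ are
constant multiples of $q$. A term of the determinant cannot use all four,
since two lie in the same row. Therefore
\[
\det(z-x)=p(z)p(-z)s(z)+q\,C(z)\bigl(\kappa_1p(z)+\kappa_2p(-z)\bigr),
\]
with nonzero constants $\kappa_i$. Here $C(z)$ is the minor of the middle
block of $z-x$ obtained by deleting its first row and last column.

In the first two cases this minor is triangular and $C$ is a nonzero
constant. In the third, let $x'$ be the middle block of $x$ and $v$ the
first basis vector on which it acts. Then $C(z)$ is proportional to
$s(z)\sum_j\langle x'^jv,v\rangle z^{-j-1}$. The coefficient
$\langle x'^jv,v\rangle$ vanishes for odd $j$ and for $j<m-2k-2$, and is
a nonzero constant for $j=m-2k-2$. So $C$ is a nonzero multiple of $z$.

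In each case the parity of $\det(z-x)$ determines $\kappa_2/\kappa_1$,
and a suitable value of $q$ gives the stated equation. For
$\mathfrak{so}_{2n}$ we must also include the Pfaffians. Let $\varpi$ be
that of $x'$, scaled so that $s(0)=\varpi^2$. The Pfaffian of $x$ has
degree $n<r=\deg q$. So it does not involve $q$, and is proportional to
$p(0)\varpi$.
\end{proof}

We begin by locating the nonreduced points of $\Sigma(k,N)$. Given a
solution of \eqref{eqmain}, define
\[
\sigma(z)=Np(z)-zp'(z).
\]

\begin{prop}\label{prtangent}
If $z^2$ divides both $p$ and $s$, then $(p,s)$ is a nonreduced point of
$\Sigma(k,N)$. At any other nonreduced point, there is a $z_0\neq0$ with
$\sigma(z_0)=\sigma(-z_0)=0$.
\end{prop}

\begin{proof}
Consider the triples of polynomials
\begin{align*}
\mathbf g&=\bigl(p(-z)s(z)+1,\ p(z)s(z)+(-1)^N,\ p(z)p(-z)\bigr),\\
\boldsymbol\sigma&=\bigl(\sigma(z),\ \sigma(-z),\ -Ns(z)-zs'(z)\bigr).
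\end{align*}
The entries of $\mathbf g$ have no common zero. Applying $N-z\,d/dz$ to
\eqref{eqmain} gives
\begin{equation}\label{eqsyz}
\boldsymbol\sigma\cdot\mathbf g=0 .
\end{equation}
A tangent vector to $\Sigma(k,N)$ is a triple
$\boldsymbol\tau=(\dot p(z),\dot p(-z),\dot s(z))$ with
$\boldsymbol\tau\cdot\mathbf g=0$, where $\deg\dot p<k$,
$\deg\dot s<N-2k$, and $\dot s$ has the parity of $s$. If $z^2$ divides
$p$ and $s$, then $\boldsymbol\sigma/z^2$ is a nonzero tangent vector.

Conversely, let $\boldsymbol\tau\ne0$ be a tangent vector. The cross
product $\boldsymbol\sigma\times\boldsymbol\tau$ is a polynomial multiple
of $\mathbf g$. Its third entry has degree less than $2k$, so the
multiple is zero. Hence $\boldsymbol\tau=\phi\,\boldsymbol\sigma$ for a
nonzero rational function $\phi$. The first two entries show that $\phi$
is even and vanishes at infinity. So $\phi$ has a finite pole $z_0$, at
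which $\boldsymbol\sigma$ must vanish. If $z_0=0$, the pole has order at
least $2$, and then $z^2$ divides $p$ and $s$.
\end{proof}

The rest of the argument is arithmetic. Write $p=z^ap_0$ with
$p_0(0)\neq0$, and let $z_1,\dots,z_l$ be the roots of $p_0$, so that
$l=k-a$. Put $M=N-a$ and $r=N-k=M-l$. Evaluating \eqref{eqmain} at $z_i$
gives
\begin{equation}\label{eqbethe}
z_i^M=(-1)^rE_i(z_1,\dots,z_l),\qquad E_i=\prod_{j=1}^l(z_i+z_j).
\end{equation}
In particular, no $z_i+z_j$ is zero. For any absolute value on
$\overline\Q$, apply \eqref{eqbethe} to a root of largest absolute value.
This shows that the $z_i$ are algebraic integers, and that all their
complex conjugates satisfy
\begin{equation}\label{eqhouse}
|z_i|\le2^{k/r}\le2 .
\end{equation}

\begin{prop}\label{praway}
If $r>4^{k^2+1}k$, then $\sigma(z)$ and $\sigma(-z)$ have no common
nonzero root, and the $z_i$ are distinct.
\end{prop}

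\begin{proof}
We may assume $l\geq1$, and we may replace $(p,s)$ by a Galois conjugate.
Since $\prod_{i\le j}(z_i+z_j)$ is a nonzero algebraic integer, we can
arrange that it has modulus at least $1$. By \eqref{eqhouse}, we then
have $|z_i+z_j|\ge4^{-k^2}$ for all $i\le j$.

A nonzero root $z_0$ of $\sigma=z^a(Mp_0-zp_0')$ either equals some $z_i$
or satisfies $\sum_iz_i/(z_0-z_i)=r$. In both cases it lies within $2k/r$
of some $z_i$. If $-z_0$ were also a root, we would obtain
$|z_i+z_j|\le4k/r<4^{-k^2}$ for some $i,j$, a contradiction.

At a multiple root $z_i$ of $p$ we would have $\sigma(z_i)=0$, and
\eqref{eqsyz} would give $\sigma(-z_i)=0$ as well.
\end{proof}

So for large $N$ everything depends on what happens at $z=0$. Suppose
that $a\ge1$, and let $b$ be the order of $s$ at $0$. Dividing
\eqref{eqmain} by $z^a$ and setting $z=0$ shows that $M$ is odd. The
equation then reads
\begin{equation}\label{eqzero}
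p_0(z)-p_0(-z)=z^M-(-z)^ap_0(z)p_0(-z)s(z).
\end{equation}
If $l\ge1$, then $a+b\le M-2l<M$. So the odd part of $p_0$ vanishes at
$0$ to order exactly $c:=a+b$. Expanding $\log(p_0(z)/p_0(-z))$, we may
restate this as
\begin{equation}\label{eqsums}
\sum_iz_i^{-j}=0\ \mbox{ for odd } j \mbox{ with } 0<j<c,\qquad
\sum_iz_i^{-c}\ne0 .
\end{equation}
The key step is that for large $N$ such vanishing can only be caused by a
cyclic symmetry.

\begin{prop}\label{prsym}
Fix $k$, and let $N$ be sufficiently large with $r=N-k$ even. If a
solution of \eqref{eqmain} has $a\ge1$ and $c=a+b\ge3$, then $c$ divides
both $k-a$ and $r$.
\end{prop}

We use the following theorem of Zhang \cite{Zha}. {\it Let $\T$ be an
irreducible closed subvariety of $(\C^*)^l$ defined over $\overline\Q$.
If for every $\epsilon>0$ the algebraic points of Weil height less than
$\epsilon$ are Zariski dense in $\T$, then $\T$ is the translate of a
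subtorus by a point of finite order.}

\begin{proof}
Note that $l=M-r$ is odd, and that $c\le l$. It suffices to show that
$p_0\in\C[z^c]$. Indeed, $c$ then divides $l$. Moreover the roots satisfy
$z_i^M=-p_0(-z_i)$ and are permuted by the $c$-th roots of unity, so $c$
divides $M$, and hence $r$.

Suppose that there is a sequence of solutions with $N\to\infty$ for which
$p_0\notin\C[z^c]$. We may assume that $l$ and $c$ are constant and that
each point $(z_1,\dots,z_l)$ has distinct coordinates. Pass to a
subsequence whose Zariski closure $\T\subset(\C^*)^l$ is minimal. Then
$\T$ is irreducible, and every infinite subsequence is dense in it. By
\eqref{eqhouse} the heights of the points tend to $0$. So $\T$ is a
torsion translate of a subtorus. Fix a point $\zeta$ of the sequence.

If a Laurent monomial $\prod z_i^{\mu_i}$ is constant on $\T$, its value
is a root of unity. By \eqref{eqbethe}, $\prod E_i^{\mu_i}$ then takes
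finitely many values on our sequence. Therefore
\begin{equation}\label{eqprinciple}
\prod_iz_i^{\mu_i}\mbox{ constant on }\T\quad\Longrightarrow\quad
\prod_iE_i^{\mu_i}\mbox{ constant on }\T .
\end{equation}
Divide the indices into {\bf blocks}, putting $i$ and $j$ in the same
block if $z_i/z_j$ is constant on $\T$.

\medskip
\noindent
{\it Step 1: the set $\C^*\T$ consists of all points obtained from
$\zeta$ by rescaling the blocks independently.}

Let $V\subset\R^l$ be the span of the cocharacters of the subtorus. It is
the orthogonal complement of the set of exponents $\mu$ in
\eqref{eqprinciple}. For an integer vector $v\in V$, the curve
$\tau\mapsto(\zeta_i\tau^{v_i})$ lies in $\T$. Since $\zeta_i+\zeta_j\ne0$,
the function $E_i$ grows along this curve, as $\tau\to\infty$, with
exponent
\[
\Lambda(v)_i=\sum_j\max(v_i,v_j).
\]
So \eqref{eqprinciple} implies $\Lambda(v)\in V$.

Choose an integer vector $v^0\in V$ taking different values on different
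blocks, and number the blocks $I_1,\dots,I_g$ in increasing order of
these values. Write a vector which is constant on blocks as
$(v_1,\dots,v_g)$, and put $K_j=|I_1|+\dots+|I_j|$. On the cone
$v_1<\dots<v_g$, the map $\Lambda$ agrees with the linear map
\[
\Lambda_0(v)_j=K_jv_j+\sum_{j'>j}|I_{j'}|\,v_{j'} .
\]
The integer vectors of $V$ in this cone span $V$, so
$\Lambda_0V\subset V$.

In the coordinates $v_2-v_1,\dots,v_g-v_{g-1},v_g$, the map $\Lambda_0$
is diagonal with the distinct eigenvalues $K_1,\dots,K_g$. The first
$g-1$ coordinates of $v^0$ are nonzero, so $V$ contains the first $g-1$
coordinate axes. Hence $V$ and $(1,\dots,1)$ together span all vectors
which are constant on blocks. This completes Step 1.

\medskip
Every homogeneous identity valid on $\T$ now survives independent
rescaling of the blocks. In particular, \eqref{eqsums} gives
\begin{equation}\label{eqblock}
\sum_{i\in I}\zeta_i^{-j}=0\qquad
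\mbox{for each block $I$ and each odd $j$ with $0<j<c$.}
\end{equation}

\medskip
\noindent
{\it Step 2: the case of at least two blocks.}

For a block $I$, let $\zeta_I=\{\zeta_i:i\in I\}$, and let $\Gamma_I$ be
the stabilizer of this set in $\C^*$. Take $i,i'\in I$ and a different
block $I'$. By \eqref{eqprinciple}, $E_i/E_{i'}$ is constant on $\C^*\T$.
Rescaling only $I'$, we see that
\[
\prod_{j\in I'}\frac{\zeta_i+\tau\zeta_j}{\zeta_{i'}+\tau\zeta_j}
\]
is independent of $\tau$. Comparing zeros and poles gives
$\zeta_i/\zeta_{i'}\in\Gamma_{I'}$. Thus
\[
\Gamma_I\subset\{\zeta_i/\zeta_{i'}:i,i'\in I\}\subset\Gamma_{I'}
\]
for any two different blocks. So all the $\Gamma_I$ equal the group of
$d$-th roots of unity for one $d$, and each $\zeta_I$ is a coset of this
group. Since no $\zeta_i+\zeta_j$ vanishes, $d$ is odd.

The sum of the $(-j)$-th powers over a coset is nonzero exactly when $d$
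divides $j$. So \eqref{eqblock} gives $d\ge c$, and \eqref{eqsums} gives
$d\mid c$. Hence $d=c$, and $p_0\in\C[z^c]$ at the point $\zeta$. This is
a contradiction.

\medskip
\noindent
{\it Step 3: the case of one block.}

Now all the $\zeta_i$ have the same modulus. Let $o$ be the odd part of
$p_0$. It is monic of degree $l$, because $l$ is odd. By \eqref{eqzero},
$2o(\zeta_i)=\zeta_i^M$. So $|o|$ takes a single value on the $2l$
distinct points $\pm\zeta_i$.

Rescale the variable so that $|\zeta_i|=1$, keeping $p_0$ monic, and call
this value $\kappa$. The polynomial
\[
o(z)\cdot z^l\,\overline{o(1/\bar z)}-\kappa^2z^l
\]
has degree less than $2l$ and vanishes at all the $\pm\zeta_i$. It is
therefore zero. So $o$ is a monomial, which means that $o=z^l$ and $c=l$.
Since the roots of $p_0$ lie on the unit circle, its coefficients of
$z^j$ and $z^{l-j}$ have equal moduli. It follows that
$p_0=z^l+p_0(0)\in\C[z^c]$, again a contradiction.
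\end{proof}

\begin{proof}[Proof of Theorem \ref{thiso}]
For $IG(k,2n)$ and $OG(k,2n+1)$, call a point of $\Sigma(k,N)$
{\bf special} if $z^2$ divides both $p$ and $s$. For $OG(k,2n)$, call it
special if $p(0)=0$. We claim that a special point makes the spectrum of
$QH^*(X)$ nonreduced, and that for large $n$ the spectrum is reduced if
there is no special point.

For the first two families this follows from Propositions \ref{prpres},
\ref{prtangent} and \ref{praway}. For the third, consider \eqref{eqD}.
Where $p(0)\ne0$ we have $\varpi=0$, and division by $z$ identifies this
open subscheme with the part of $\Sigma(k,2n-1)$ where $p(0)\ne0$. Where
$\varpi\ne0$ we have $p(0)=0$. The map $(p,s,\varpi)\mapsto(p/z,-s)$
makes this open subscheme an \'etale double cover of the part of
$\Sigma(k-1,2n-2)$ where $s(0)\ne0$. For large $n$ both parts are
reduced, by Propositions \ref{prtangent} and \ref{praway}. The remaining
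points have $p(0)=\varpi=0$ and correspond to the special points. At each
of them $\partial/\partial\varpi$ is a tangent vector. This proves the
claim.

Suppose that $d$ is an obstruction, with remainder $a$. In each row of
the table $N-a$ is odd. So $k_1=(k-a)/d$ and $N_1=(N-a)/d$ are integers
with $N_1$ odd and $N_1>2k_1$. Choose a point $(p_1,s_1)$ of
$\Sigma(k_1,N_1)$, and put
\[
p(z)=z^ap_1(z^d),\qquad s(z)=(-z)^{-a}s_1(z^d).
\]
Since $s_1$ is odd, $s$ is a polynomial divisible by $z^{d-a}$.
Substitution shows that $(p,s)$ lies in $\Sigma(k,N)$, and the conditions
in the table make it special. So $QH^*(X)$ is not semisimple.

Conversely, suppose that $n$ is large and that $(p,s)$ is special. Let
$a$ and $b$ be the orders of $p$ and $s$ at $0$. We know that $N-a$ is
odd and that $b\equiv N\pmod2$. In the three rows, respectively, we thus
have
\[
a\ge2\mbox{ even},\ b\ge3;\qquad
a\ge3\mbox{ odd},\ b\ge2;\qquad
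a\ge2\mbox{ even},\ b\ge1,
\]
and in each row $c=a+b$ is odd. If $r$ is even, Proposition \ref{prsym}
shows that $c$ divides $r$ and that $a$ is the remainder of $k$ modulo
$c$. So $c$ is an obstruction. If $r$ is odd, then $k\equiv a\pmod2$.
Since $k\ge a$ and $r-k=\deg s\ge b$, the divisor $d=r$ is an
obstruction, with remainder $k$.
\end{proof}

When $r$ is even, every obstruction is less than $k$. When $r$ is odd and
$k\ge2$, the divisor $r$ is itself an obstruction. So for fixed $k$, in
each of the three families, the invertibility of the quantum Euler class
is an eventually periodic function of $n$.

\begin{thebibliography}{99}

\bibitem{Abr} L. Abrams, The quantum Euler class and the quantum
cohomology of the Grassmannians, {\it Israel J. Math.} 117 (2000);
arXiv:q-alg/9712025.

\bibitem{BKT} A. Buch, A. Kresch and H. Tamvakis, Quantum Pieri rules for
isotropic Grassmannians, {\it Invent. Math.} 178 (2009).

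\bibitem{BP} A. Buch and R. Pandharipande, Tevelev degrees in
Gromov-Witten theory, arXiv:2112.14824.

\bibitem{CMP} P.-E. Chaput, L. Manivel and N. Perrin, Quantum cohomology
of minuscule homogeneous spaces III: semi-simplicity and consequences,
arXiv:0710.1224.

\bibitem{CP} P.-E. Chaput and N. Perrin, On the quantum cohomology of
adjoint varieties, arXiv:0904.4824.

\bibitem{Ch1} C. H. Chow, On D. Peterson's presentation of quantum
cohomology of $G/P$, arXiv:2210.17382.

\bibitem{Ch2} C. H. Chow, The $D_\hbar$-module mirror conjecture for flag
varieties, arXiv:2311.15523.

\bibitem{GLLX} S. Galkin, N. C. Leung, C. Li and R. Xiong, with an
appendix by P. Belmans and M. Reineke, A-D-E diagrams, Hodge-Tate
hyperplane sections and semisimple quantum cohomology, arXiv:2509.01101.

\bibitem{GMS} S. Galkin, A. Mellit and M. Smirnov, Dubrovin's conjecture
for $IG(2,6)$, arXiv:1405.3857.

\bibitem{Giv} A. Givental, Stationary phase integrals, quantum Toda
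lattices, flag manifolds and the mirror conjecture,
arXiv:alg-geom/9612001.

\bibitem{GP} V. Gorbounov and V. Petrov, Schubert calculus and
singularity theory, arXiv:1006.1464.

\bibitem{HM} D. Holmes and G. Muratore, Effective Gromov-Witten
computations for GKM spaces and a semisimple application,
arXiv:2610.37273.

\bibitem{Kos63} B. Kostant, Lie group representations on polynomial
rings, {\it Amer. J. Math.} 85 (1963).

\bibitem{Kos78} B. Kostant, On Whittaker vectors and representation
theory, {\it Invent. Math.} 48 (1978).

\bibitem{LT} T. Lam and N. Templier, The mirror conjecture for minuscule
flag varieties, {\it Duke Math. J.} 173 (2024).

\bibitem{LLYZ} C. Li, Z. Liu, T. Y. Yu and C. Zhang, Convergence and
semisimplicity of big quantum cohomology of flag varieties,
arXiv:2610.28418.

\bibitem{LV} G. Lion and M. Vergne, {\it The Weil representation, Maslov
index and theta series}, Birkh\"auser, 1980.

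\bibitem{Rie} K. Rietsch, A mirror symmetric construction of
$qH^*_T(G/P)_{(q)}$, {\it Adv. Math.} 217 (2008); arXiv:math/0511124.

\bibitem{SS} G. Scheja and U. Storch, \"Uber Spurfunktionen bei
vollst\"andigen Durchschnitten, {\it J. Reine Angew. Math.} 278/279
(1975).

\bibitem{Zha} S. Zhang, Positive line bundles on arithmetic varieties,
{\it J. Amer. Math. Soc.} 8 (1995).

\end{thebibliography}

\end{document}
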